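\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{{\rm d}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.---}}
\newcommand{\claim}[1]{\smallskip\noindent{\it #1.}}

\begin{document}

\title{On-Shell Wess-Zumino Terms for Relativistic Superfluids, Solids, Supersolids, and Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An on-shell Wess-Zumino (WZ) term is invariant up to a total derivative once the equations of motion are used. Such terms can escape the coset construction. We classify them, to all orders in derivatives and in every spacetime dimension $D\geq3$, for all stable relativistic superfluids except the free and Dirac-Born-Infeld ones, and for generic isotropic solids and supersolids. Beyond the ordinary WZ terms, a generic superfluid, solid and supersolid admit respectively three, two and five terms in $D=3$, and two, two and four in $D\geq4$. We give all of them explicitly. Only one, the Euler-current coupling of the $(2+1)D$ superfluid, leaves the symmetry algebra undeformed. With no genericity assumption, and for fluids as well, we show that in $D\geq4$ every on-shell term that preserves the algebra reduces to an ordinary one.
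\end{abstract}

\maketitle

\noindent{\bf Introduction.---}
The effective action of a relativistic medium is fixed by its symmetries. Along with strictly invariant operators it may contain Wess-Zumino (WZ) terms, which change by a total derivative~\cite{WZ,DW}. Delacr\'etaz, Nicolis, Penco and Rosen used the coset construction to enumerate these for fluids, superfluids, solids and supersolids in two, three and four dimensions~\cite{DNPR}.

As those authors noted, their list misses a known term. A $(2+1)D$ superfluid, described by a dual gauge field, can be coupled to the Euler current of Golkar, Roberts and Son~\cite{GRS}. This coupling is the leading parity-violating effect in conformal theories at large charge~\cite{CDM}, and Son has recently used a related one for $(3+1)D$ superfluids with a spin direction~\cite{Son}. Written with the Goldstone scalar, it is invariant up to a total derivative only on shell. Ref.~\cite{DNPR} left the study of such \emph{on-shell WZ terms} open, and we know of no later classification.

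This Letter provides one. We first show that on-shell terms are controlled by the conservation laws of the leading-order theory. We then find those laws at all derivative orders for superfluids, solids and supersolids, and obtain the complete list of terms. For fluids we treat only the terms that preserve the symmetry algebra.

Several ingredients come from earlier work. The relation of off-shell terms to Lie algebra cohomology goes back to~\cite{DW,AP}. The cohomological deformation of an action together with its global symmetries was formulated in~\cite{BHW}. Higher symmetries of other nonlinear equations have been excluded by studying their highest derivatives~\cite{AT,BGG}. Pajer and Stefanyszyn found the superfluids with enhanced symmetry, assuming transformations polynomial in the coordinates~\cite{PS}. We recover their stable cases without that assumption.

\head{The media}
We work in $D=d+1\geq3$ dimensions with mostly-plus signature, and follow the conventions of~\cite{DNPR,NPR}. A superfluid has one scalar $\phi^0$, a solid has $d$ scalars $\phi^i$, and a supersolid has both. We write $\phi^a$ for all $N$ fields. The symmetry algebra $\g$ contains the Poincar\'e generators $P_\mu,J_{\mu\nu}$, the shift $Q_0$ of $\phi^0$, and the shifts $Q_i$ and rotations $L_{ij}$ of the $\phi^i$.

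Neutral and charged fluids have the fields of a solid and of a supersolid. For them we use the finite-dimensional algebra of~\cite{DNPR}: the internal $\so(d)$ is enlarged to $\mathfrak{sl}(d)$, and linear chemical shifts $\phi^0\to\phi^0+c_i\phi^i$ are included.

The ground state is $\phi^0=t$, $\phi^i=x^i$. The transformations that fix $x=0$, together with the fields and their first derivatives there, form a group $H=SO(d)$. Its algebra $\h$ is spanned by $J_{ij}+L_{ij}$, or by $J_{ij}$ for a superfluid.

The leading Lagrangian $\Lag_0(p)$, with $p^a_\mu=\partial_\mu\phi^a$, is strictly invariant and analytic near the ground-state value $\bar p$. Its field equations are $E_a=0$, with symbol
\begin{equation}
A_{ab}(\xi)=\frac{\partial^2\Lag_0}{\partial p^a_\mu\partial p^b_\nu}\,\xi_\mu\xi_\nu ,\qquad \xi=(\omega,k).
\end{equation}
We assume $A(1,0)>0$, so that the equations can be solved for $\partial_t^2\phi$. Except for fluids, we also assume the stability condition $A(0,k)<0$ for $k\neq0$.

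Like the coset construction, our analysis is local in field space. A local function is a smooth function of $x$, $\phi$ and finitely many derivatives, defined near their ground-state values at $x=0$. Equality on shell is written $\approx$. Let $\Omega^q$ be the space of spacetime $q$-forms with local coefficients, taken on shell. We need the following standard facts about equations that can be solved for $\partial_t^2\phi$~\cite{Vin,BBH,Olver}.

(i) Closed elements of $\Omega^0$ are constants, and closed elements of $\Omega^q$ are exact for $0<q<d$.

(ii) Let $\C$ be the space of conservation laws, that is, closed elements of $\Omega^d$ modulo exact ones. Noether's theorem identifies $\C$ with the symmetries $\phi^a\to\phi^a+\kappa Q^a$ of the action, modulo those with $Q\approx0$. One can choose $Q$ to contain only derivatives with at most one time index, with $Q^aE_a$ a total derivative.

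\head{On-shell Wess-Zumino terms}
Let $\delta_X$ be the Lie derivative along $X\in\g$. A Lagrangian $D$-form $L$ is an on-shell WZ term if $\delta_XL\approx-\dd b_X$ for all $X$. Equivalently, there are local functions $R_X^a$ such that
\begin{equation}\label{def}
\delta_XL+R_X^aE_a\,\dd^Dx=-\dd b_X .
\end{equation}
The action of $\Lag_0\dd^Dx+\kappa L$ is then invariant to first order in $\kappa$ under the corrected transformations $\delta_X+\kappa R_X$.

We call $L$ trivial if it equals, on shell, a strictly invariant Lagrangian plus a total derivative. A field redefinition turns a trivial term into an ordinary invariant operator. The object to be computed is the space $W$ of on-shell WZ terms modulo trivial ones.

A relative cochain with values in a module $U$ is an $H$-equivariant alternating map from $\g/\h$ to $U$. We write $\delta$ for the Chevalley-Eilenberg differential and $H^n(\g,\h;U)$ for its cohomology, omitting $U$ when $U=\R$. Averaging over the compact group $H$ commutes with $\dd$ and $\delta$, so we may take $L$ to be $H$-invariant and $b$ to be a relative cochain. Since $\delta^2=0$, the cochain $\delta b$ takes values in conserved currents. It defines a class
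\begin{equation}
c(L)=[\delta b]\in H^2(\g,\h;\C).
\end{equation}

\claim{Proposition 1} There is an exact sequence
\begin{align}\label{seq}
H^1(\g,\h;\C)&\to H^{D+1}(\g,\h)\to W\nonumber\\
&\xrightarrow{\ c\ }H^2(\g,\h;\C)\to H^{D+2}(\g,\h),
\end{align}
and the image of $H^{D+1}(\g,\h)$ consists of the off-shell WZ terms. If representative currents for $\C$ can be chosen linearly and $\g$-equivariantly, then
\begin{equation}\label{split}
W\cong H^{D+1}(\g,\h)\oplus H^2(\g,\h;\C).
\end{equation}

\claim{Proof} We first show that $H^n(\g,\h;\Omega^q)=0$ for $n>0$. In the space of $(x,\phi,p)$, choose an $H$-invariant slice through the ground state, transverse to its orbit. Let $\Sigma$ consist of all on-shell jets above the slice. Near the ground state, the space of on-shell jets is $G\times_H\Sigma$, where $G$ is the symmetry group.

An element of $\Omega^q$ is therefore an $H$-equivariant function on $G$, valued in forms defined along $\Sigma$. A relative $n$-cochain is an $n$-form on $H\backslash G$ with the same values, equivariant under the right action of $H$, and $\delta$ is the exterior derivative. The Poincar\'e lemma and averaging give the claim. The same description shows that an invariant element of $\Omega^D$ extends to an invariant Lagrangian off shell: extend it on the slice and average.

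For a complex $K$ of modules, let $\HH^n(K)$ be the total cohomology of the relative cochains with values in $K$. Averaging ensures that short exact sequences of complexes give long exact sequences. By the claim, $\HH^n(\Omega)$ is the cohomology of the invariant forms. Thus $\HH^D(\Omega)$ is represented by strictly invariant Lagrangians, and $\HH^{D+1}(\Omega)=0$.

Let $\tau\subset\Omega$ consist of all forms of degree below $d$ and the closed $d$-forms. The only cohomology of $\Omega/\tau$ is $\Omega^D/\dd\Omega^d$, in degree $D$. Hence $\HH^D(\Omega/\tau)$ is the space of on-shell WZ terms modulo total derivatives. The exact sequence
\[
\HH^D(\Omega)\to\HH^D(\Omega/\tau)\to\HH^{D+1}(\tau)\to0
\]
gives $W\cong\HH^{D+1}(\tau)$.

By (i), the only cohomology of $\tau/\R$ is $\C$, in degree $d$. The long exact sequence of $\R\subset\tau$ is then~\eqref{seq}. An equivariant choice of currents embeds $\R$ and $\C$ in $\tau$ as a subcomplex with the same cohomology, which gives~\eqref{split}.

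Off shell, every closed form of degree $0<q<D$ is exact~\cite{BBH,Olver}. The same argument then identifies the off-shell terms with $H^{D+1}(\g,\h)$, compatibly with restriction to the equations. This is the space counted in~\cite{DNPR}. $\square$

\head{Terms that preserve the algebra}
Applying $\delta$ to~\eqref{def} shows that $\delta b(X,Y)$ is the Noether current of
\begin{equation}\label{comm}
\delta R(X,Y)=[\delta_X,R_Y]-[\delta_Y,R_X]-R_{[X,Y]} .
\end{equation}
This is the amount by which the corrected transformations violate the commutation relations of $\g$. Each $R_X$ is defined only up to a symmetry of $\Lag_0$. We say that $L$ \emph{preserves the algebra} if $\delta R\approx0$ for some choice of $R$. By (ii), this means that $c(L)$ vanishes in the absolute cohomology $H^2(\g;\C)$. The relative class need not vanish.

For an example take $D=3$. Let $u^\mu$ be the velocity of the medium, and define
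\begin{equation}\label{conn}
\A=\frac{\varepsilon_{ij}u^i\dd u^j}{1+u^0}.
\end{equation}
Then $\dd\A$ is the Lorentz-invariant area form of the hyperboloid $u^2=-1$. Up to normalization it is dual to the Euler current. It follows that $\delta_X\A=\dd\lambda_X(u)$, where we fix $\lambda_X=0$ at $u^i=0$.

If $j$ is a strictly invariant conserved two-form, then $\delta_X(\A\wedge j)\approx\dd(\lambda_Xj)$. The cochain $\delta\lambda$ is constant, since $\dd\delta\lambda=0$. Evaluating it at $u^i=0$ gives
\begin{equation}\label{euler}
c(\A\wedge j)=e_2\otimes j ,
\end{equation}
where $e_2$ is the area cocycle on the two boosts. This is essentially the only way to preserve the algebra.

\claim{Theorem 1} Let $L$ preserve the algebra, in any of the media above. If $D\geq4$, or if the medium is a solid or a supersolid, then $L$ is equivalent to an off-shell WZ term. Otherwise $c(L)=e_2\otimes j$ for a $\g$-invariant $j\in\C$. If $j$ has a strictly invariant representative, $L$ is equivalent to $\A\wedge j$ plus an off-shell term.

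\claim{Proof} Write the relative cocycle as $\delta\beta$, with $\beta:\g\to\C$. By averaging we may take $\beta$ to be $H$-equivariant. For $Y\in\h$ and $X\in\g$, equivariance gives
\[
0=\delta\beta(Y,X)=-\delta_X\beta(Y).
\]
So $\beta(Y)$ is $\g$-invariant. Therefore $\beta([Y,Y'])=\delta_Y\beta(Y')=0$ for $Y,Y'\in\h$. For $d\geq3$ we have $[\h,\h]=\h$, so $\beta$ is a relative cochain and $c(L)=0$.

For $d=2$, let $Y$ span $\h$ and put $j=\beta(Y)$. Let $\theta$ be any $H$-invariant linear form on $\g$ with $\theta(Y)=1$. Then $\beta-\theta\otimes j$ is relative, so $c(L)=[\delta\theta]\otimes j$. For solids and supersolids, take $\theta$ to be the coefficient of $L_{12}$. It vanishes on $[\g,\g]$, so $c(L)=0$. For the other media take the coefficient of $J_{12}$, which gives $\delta\theta=\pm e_2$. The theorem now follows from~\eqref{seq} and~\eqref{euler}. $\square$

\head{Conservation laws}
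To find the remaining terms we need $\C$. We now leave fluids aside. The idea is that a higher-order charge would assign to each short wave a quantity that is constant along rays and grows with the wave number. Nonlinear steepening makes this impossible.

If $A(\xi)e=0$, then $e^\dagger A(\omega,k)e$ is a real quadratic in $\omega$ with two roots of opposite sign. Hence the $2N$ roots of $\det A$ are real. A root is simple exactly when the kernel is one-dimensional, and then ${\rm adj}\,A$ is a nonzero multiple of $ee^T$.

Let $C(\cdot,\cdot,\cdot)$ be the third derivative of $\Lag_0$ with respect to $p$, and write $\xi e$ for $\xi_\mu e^a$. Call $k$ \emph{regular} if all roots are simple and genuinely nonlinear in the sense of Lax,
\begin{equation}
C(\xi e,\xi e,\xi e)\neq0 .
\end{equation}
Let $\Gamma(\xi)$ be the polynomial obtained by contracting two copies of $C(\xi\,\cdot,\xi\,\cdot,\xi\,\cdot)$ with three copies of ${\rm adj}\,A$. Then $k$ is regular exactly when the resultant of $\det A$ and $\Gamma$ in $\omega$ is nonzero.

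A point transformation is a vector field $Y^\mu(x,\phi)\partial_\mu+Y^a(x,\phi)\partial_a$. Its effect on $\Lag_0\dd^Dx$ depends only on its Jacobian matrix $M$:
\begin{align}
M\cdot\Lag_0&=\frac{\partial\Lag_0}{\partial p}\,\dot p+\rho\Lag_0,\qquad \rho={\rm tr}(M_{xx}+M_{x\phi}p),\nonumber\\
\dot p&=M_{\phi x}+M_{\phi\phi}p-pM_{xx}-pM_{x\phi}p .\label{point}
\end{align}
Let $\lf$ be $\so(1,d)$ for superfluids and $\so(1,d)\oplus\so(d)$ otherwise. We use three nondegeneracy conditions.

(A) For some $p$, some $k$ is regular.

(B) For some $p$, the only matrices $\sigma(\xi)$ linear in $\xi$ for which $A\sigma$ is symmetric are multiples of the identity.

(C) If $M\cdot\Lag_0$ is affine along every rank-one direction $\xi e$, then $M\in\lf$.

By analyticity, (A) and (B) hold on dense open sets as soon as they hold at one point.

\claim{Theorem 2} Under (A) and (B), every conservation law, of any derivative order, comes from a point symmetry. If (C) also holds, then $\C\cong\g$.

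\claim{Proof} {\it Step 1: on-shell jets.} Fix a $p$ that has a regular $k$, and let $m\geq2$. We claim that the on-shell variations of the $m$-th derivatives, with lower derivatives fixed, are spanned by the tensors $\xi^{\otimes m}e$ with $k$ regular and $A(\xi)e=0$.

A linear functional on $m$-th derivatives is a row $w(\xi)$ of polynomials of degree $m$. Suppose it annihilates these tensors. Then $w\,{\rm adj}A$ vanishes at all $2N$ roots for a dense set of $k$, so it is divisible by $\det A$. Hence $w=w'A$ with $w'$ polynomial, and $w$ annihilates every on-shell variation. This proves the claim.

Moreover, no nonzero linear form $v\cdot\xi$ vanishes on an open piece of $\det A=0$. It would divide $\det A$, which would then vanish at some $(0,k)$ with $k\neq0$, since $d\geq2$. This contradicts stability.

{\it Step 2: transport along rays.} Let $Q$ be as in (ii), of order $r\geq2$, and let $\sigma(\xi)$ be the degree-$r$ symbol of its linearization $Q'$. Let $\ell$ be the linearized field operator. Since $Q^aE_a$ is a total derivative, $\ell Q$ equals a differential operator applied to $E$. Linearizing this identity around a solution gives
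\begin{equation}\label{lin}
\ell(Q'\chi)=\mathcal{D}_2\chi+\mathcal{D}(\ell\chi).
\end{equation}
Here $\mathcal{D}$ and $\mathcal{D}_2$ are differential operators, and $\mathcal{D}_2$, which comes from varying the coefficients of $\ell$, has order two.

By the Cauchy-Kovalevskaya theorem, any finite on-shell jet belongs to an analytic solution. On that solution take a formal geometric-optics wave~\cite{Lax},
\[
\chi=e^{i\Phi/z}(a\,e+z\chi_1+\dots),\qquad \ell\chi=O(z^\infty),
\]
with $\xi=\dd\Phi$ characteristic, $k$ regular, $|e|=1$ and $a\neq0$. The amplitude obeys a linear transport equation $v\cdot\partial a+(\dots)a=0$. Here $v=\partial h/\partial\xi$, and $h$ is the eigenvalue of $A$ that vanishes at $\xi$.

The right side of~\eqref{lin} is $O(z^{-2})$. The left side must therefore vanish at orders $z^{-r-2}$ and $z^{-r-1}$. The first order gives $\sigma e=\lambda e$, where $\lambda$ depends on the jet and is homogeneous of degree $r$ in $k$. The second, contracted with $e$, says that $\lambda a$ obeys the same transport equation as $a$. Thus $\lambda$ is constant along rays. Hamilton's equations for $h$ turn this into
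\begin{equation}\label{ray}
v^\mu D_\mu\lambda-C(\xi e,\xi e,\partial_ip)\,\frac{\partial\lambda}{\partial k_i}=0 ,
\end{equation}
with $D_\mu$ the total derivative at fixed $k$. This holds at every on-shell jet.

{\it Step 3: steepening.} Suppose $\lambda$ depends on derivatives of order at most $m$, with $m\geq2$. Vary the derivatives of order $m+1$ in~\eqref{ray} by $\eta^{\otimes(m+1)}e'$, where $A(\eta)e'=0$. We find that $v\cdot\eta$ times the derivative of $\lambda$ along $\eta^{\otimes m}e'$ vanishes. By Step 1 and continuity, $\lambda$ does not depend on the $m$-th derivatives. Descending in $m$, we obtain $\lambda=\lambda(x,\phi,p,k)$.

Now vary the second derivatives by $\xi^{\otimes2}e$. The first term of~\eqref{ray} does not change, because $v\cdot\xi=2h=0$. The second gives
\begin{equation}
0=C(\xi e,\xi e,\xi e)\,k_i\frac{\partial\lambda}{\partial k_i}=r\,C(\xi e,\xi e,\xi e)\,\lambda .
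\end{equation}
Hence $\sigma e=0$ at every root with $k$ regular. By Step 1, $Q$ does not depend on the $r$-th derivatives. This holds for a dense set of $p$, and so everywhere. Iterating, we find $Q=Q(x,\phi,p)$.

{\it Step 4: first-order symmetries.} The Euler-Lagrange derivative of $Q^aE_a$ vanishes identically. Its third-derivative terms say that $A\sigma$ is symmetric, where now $\sigma=(\partial Q/\partial p_\mu)\xi_\mu$; the terms containing $C$ cancel. By (B), $\partial Q^a/\partial p^b_\mu=-\delta^a_bY^\mu$. For $N\geq2$, equality of mixed derivatives shows that $Y^\mu$ is independent of $p$.

For $N=1$ we use instead the terms quadratic in second derivatives, evaluated on $\xi\xi+\eta\eta$. Derivatives of $A$ cancel, leaving
\begin{align*}
2Q_{pp}(\xi,\eta)A(\xi,\eta)={}&Q_{pp}(\xi,\xi)A(\eta,\eta)\\
&+Q_{pp}(\eta,\eta)A(\xi,\xi),
\end{align*}
where $A(\xi,\eta)$ is the bilinear form of $A$. Take $\xi$ and $\eta$ on the sound cone. For $D\geq3$, a dense set of such pairs has $A(\xi,\eta)\neq0$, and the cone spans all covectors. So $Q_{pp}=0$.

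In both cases $Q^a=Y^a-p^a_\mu Y^\mu$ is a point symmetry. Then $M\cdot\Lag_0$ is a first-order Lagrangian with vanishing field equations, so it is affine along rank-one directions. Under (C), $M\in\lf$ at every point $(x,\phi)$. Thus $Y$ is a Killing vector of the flat metric on $(x,\phi)$ space. It is therefore affine and lies in $\g$. $\square$

\head{Genericity}
We treat superfluids explicitly below. For solids and supersolids, ``generic'' has the following meaning.

\claim{Proposition 2} In each dimension, (A), (B) and (C) hold outside the zero set of a nonzero polynomial in finitely many Taylor coefficients of $\Lag_0$ at $\bar p$.

\claim{Proof} Each condition says that a resultant or a minor, polynomial in the derivatives of $\Lag_0$, is not identically zero. For each it suffices to find one invariant polynomial Lagrangian, stable or not, for which this is so. Some Taylor coefficient of the resultant or minor at $\bar p$ is then a nonzero polynomial of the required kind, and we multiply the three polynomials.

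For (A) and (B), take the point $p^a_\mu=l_a\delta^a_\mu$ with distinct $l_a>0$. Near it, the eigenvalues $b_i$ of $B^{ij}=\partial\phi^i\cdot\partial\phi^j$ and, if $\phi^0$ is present, $b_0=-(\partial\phi^0)^2$ are independent invariants. Any finite Taylor expansion in them is matched by a polynomial in ${\rm tr}B^n$ and $b_0$. Choose
\[
\Lag_0=-\tfrac12\textstyle\sum_a(\partial\phi^a)^2+F(b),
\]
with $F$ stationary at that point. Then, with no sums,
\begin{equation}
A_{ab}=-\xi^2\delta_{ab}+Z_{ab}\,\xi_a\xi_b ,
\end{equation}
where $Z_{ab}=4l_al_bF_{ab}$ is an arbitrary symmetric matrix. Put $Z_{aa}=1/2$, and $Z_{ab}=y$ for $a\neq b$.

At $y=0$, $A$ is diagonal with entries $q_a=-\xi^2+\xi_a^2/2$. For generic $k$ the roots are simple and all components of $\xi$ are nonzero. At a root of $q_a$, the cubic coupling is $8l_a^3\xi_a^3F_{aaa}$ plus terms free of third derivatives of $F$. A generic choice of the $F_{aaa}$ gives (A).

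Suppose (B) failed for a sequence of nonzero $y\to0$. A subsequence of normalized traceless solutions would converge to a nonzero traceless $\sigma$ with $q_a\sigma_{ab}=q_b\sigma_{ba}$. The $q_a$ are distinct irreducible quadrics, so $\sigma$ is diagonal.

Now evaluate the $(a,b)$ equation at a common zero of $q_a$ and $q_b$, divide by $y$, and take the limit. This gives $\xi_a\xi_b(\sigma_{aa}-\sigma_{bb})=0$. The common zeros include all $\xi$ with $\xi_a^2=\xi_b^2=1$ and $\xi^2=1/2$. One of these has no vanishing component, and its sign flips span $\R^D$. So $\sigma_{aa}=\sigma_{bb}$ for all $a,b$, and $\sigma=0$, a contradiction.

For (C), let $I$ run over ${\rm tr}B$ and, if present, $b_0$. Let $\Lag_0$ be a sum of two powers of each $I$, with all exponents larger than $ND$ and at least two apart. By~\eqref{point}, $M\cdot I^n=I^{n-1}(n\dot I+\rho I)$, which has degrees between $2n-1$ and $2n+1$ in $p$. A function that is affine along rank-one directions is affine in each entry of $p$, so its degree is at most $ND$.

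Hence $n\dot I+\rho I=0$ for two values of $n$, and so $\rho=\dot I=0$. From $\rho=0$ we get $M_{x\phi}=0$ and ${\rm tr}M_{xx}=0$. From $\dot I=0$ we get that $M_{\phi x}=0$, that $M_{\phi\phi}$ does not mix $\phi^0$ with $\phi^i$, and that the symmetric parts of $M_{xx}$ and $M_{\phi\phi}$ are the same multiple of the identity. That multiple vanishes by the trace condition, so $M\in\lf$. $\square$

\head{Results}
Define
\[
\Theta=D\Lag_0-p^a_\mu\frac{\partial\Lag_0}{\partial p^a_\mu},\quad
S=p^i_\mu\frac{\partial\Lag_0}{\partial p^i_\mu},\quad
j_0^\mu=\frac{\partial\Lag_0}{\partial p^0_\mu}.
\]
Thus $\Theta$ is the trace of the stress tensor and $j_0$ is the $U(1)$ current. Consider the following Lagrangians, the last two of which exist only in $D=3$:
\begin{align}
\Lag_1&=x^2\,\Theta, & \Lag_2&=\phi^0\,\Theta,\nonumber\\
\Lag_3&=\phi^i\phi^i\,S, & \Lag_4&=\phi^0S,\label{list}\\
\Lag_5&=\varepsilon_{ij}\phi^i\partial_\mu\phi^j\,j_0^\mu, & \Lag_E&=\A_\mu\,j_0^\mu .\nonumber
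\end{align}

\claim{Theorem 3} Consider a stable superfluid that is neither free nor of Dirac-Born-Infeld (DBI) type, or a solid or supersolid satisfying (A)--(C). Then the off-shell WZ terms remain independent in $W$, and the terms listed in Table~\ref{tab} complete them to a basis.

\begin{table}[t]
\centerline{\footnotesize
\begin{tabular}{lccccc}
System & $D$ & off & new terms & PI & alg.\\
\hline
{\bf Superfluid}, & 3 & 1 & $\Lag_1,\Lag_2,\Lag_E$ & 1 & 1\\
\ \ non-constant $c_s$ & 4 & 1 & $\Lag_1,\Lag_2$ & 1 & 0\\ \hline
{\bf Superfluid}, & 3 & 1 & $\Lag_1,\Lag_E$ & 0 & 1\\
\ \ constant $c_s^2\neq1/d$ & 4 & 1 & $\Lag_1$ & 0 & 0\\ \hline
{\bf Superfluid}, & 3 & 1 & $\Lag_E$ & 0 & 1\\
\ \ $c_s^2=1/d$ & 4 & 1 & none & 0 & 0\\ \hline
{\bf Solid} & 3 & 0 & $\Lag_1,\Lag_3$ & 1 & 0\\
 & 4 & 0 & $\Lag_1,\Lag_3$ & 1 & 0\\ \hline
{\bf Supersolid} & 3 & 2 & $\Lag_1,\dots,\Lag_5$ & 4 & 0\\
 & 4 & 1 & $\Lag_1,\dots,\Lag_4$ & 3 & 0\\ \hline
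\end{tabular}}
\caption{\small\it ``Off'' is the number of off-shell terms found in~\cite{DNPR}, tadpoles included. ``PI'' counts the new terms that can be made strictly Poincar\'e invariant, and ``alg.''\ those that preserve the algebra. The last three columns are the same for all $D\geq4$.}\label{tab}
\end{table}

We give the common part of the proof here and finish it system by system. In every case $\C$ will be a finite-dimensional algebra of point symmetries that leave $\Lag_0\dd^Dx$ strictly invariant. Their Noether currents $\Lag_0Y^\mu+Q^a\partial\Lag_0/\partial p^a_\mu$ are built covariantly from $Y$ and the Lagrangian, so they depend equivariantly on $Y$. Hence~\eqref{split} applies, and it remains to compute $H^2(\g,\h;\C)$.

Write $\g=\lf\ltimes\nf$, where $\nf$ is spanned by the translations and shifts. The relative cochains of $\g$ are the relative cochains of $\lf$ with values in the cochain complex of $\nf$, which is a semisimple $\lf$-module. A nontrivial irreducible module has no relative cohomology. Indeed, a Casimir operator, or the central generator $L_{12}$ when $d=2$, acts invertibly on it and trivially on its cohomology~\cite{BW}. Therefore
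\begin{equation}\label{HS}
H^2(\g,\h;\C)=\bigoplus_{n=0}^2H^n(\lf,\h)\otimes H^{2-n}(\nf;\C)^{\lf}.
\end{equation}

For a superfluid, $H^n(\lf,\h)$ consists of the invariant forms on the velocity hyperboloid, which occur only for $n=0$ and $n=d$. For solids and supersolids, restriction to the ideal $\so(1,d)$ identifies it with $H^n(\so(1,d))$, which vanishes for $n=1,2$. So~\eqref{HS} reduces to $H^2(\nf;\C)^\lf$, with one exception. The $D=3$ superfluid has the extra summand $e_2\otimes\C^\g$, where $\C^\g$ is the invariant part of $\C$.

Now let $\C=\g$. The $\lf$-valued invariant 2-cochains of $\nf$ are never exact. They are closed exactly when they satisfy the first Bianchi identity, and are then invariant curvature tensors. The Bianchi identity implies pair symmetry and excludes components that mix $P_\mu$ with $Q_i$. Invariance then forces constant curvature on each factor:
\begin{equation}\label{curv}
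(P_\mu,P_\nu)\mapsto J_{\mu\nu},\qquad (Q_i,Q_j)\mapsto L_{ij}.
\end{equation}

The $\nf$-valued invariant 2-cochains are all closed. They are
\begin{align}
&(Q_0,P_\mu)\mapsto P_\mu,\qquad (Q_0,Q_i)\mapsto Q_i,\nonumber\\
&(Q_i,Q_j)\mapsto\varepsilon_{ij}Q_0\quad(d=2),\label{tors}
\end{align}
together with three more: $(P,P)\mapsto\varepsilon P$ for $D=3$, $(Q_i,Q_j)\mapsto\varepsilon_{ijk}Q_k$ for $d=3$, and $(Q_0,Q_i)\mapsto\varepsilon_{ij}Q_j$ for $d=2$. These three are the coboundaries of the only invariant maps $\nf\to\lf$, namely $P\mapsto\varepsilon J$, $Q_i\mapsto\varepsilon_{ijk}L_{jk}$ and $Q_0\mapsto L_{12}$. Hence~\eqref{curv} and~\eqref{tors}, restricted to the generators present, form a basis of $H^2(\nf;\g)^\lf$.

To realize these classes we use~\eqref{comm}. Suppose a family of Lagrangians, equal to $\Lag_0$ at $\kappa=0$, is invariant under a deformation of $\g$ that leaves $\lf$ untouched. Then its $\kappa$-derivative is an on-shell WZ term, whose class is the first-order change in the commutators.

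\head{Superfluid}
Here $\Lag_0=P(X)$ with $X=-(\partial\phi^0)^2$, and $c_s^2=P'/(P'+2XP'')$. Condition (B) is automatic. In the rest frame, on the sound cone,
\begin{equation}
C(\xi,\xi,\xi)=8X^{3/2}\omega^3\left(P'''-3P''^2/P'\right).
\end{equation}
So (A) fails only if $P'^{-2}$ is affine in $X$. These are the free and DBI theories, which we have excluded.

The matrices $M$ for which $M\cdot\Lag_0$ is affine in $p$ form a Lorentz module. Modulo $\so(1,d)$ there are three types to examine.

A symmetric traceless tensor must give $M\cdot\Lag_0=0$, because affine functions contain no such representation. This contradicts $P'>0$.

A vector, $Y^\mu=bn^\mu\phi^0$ and $Y^0=c\,n\cdot x$, requires $bP-2(c+bX)P'$ to be constant. Differentiating, we find that $P'^{-2}$ is affine, which is excluded.

A scalar, $Y^\mu=ax^\mu$ and $Y^0=m\phi^0$, requires $2(m-a)XP'+DaP$ to be constant. Then $c_s$ is constant. Up to constants $P=X^\alpha$, with $2\alpha-1=1/c_s^2$ and $m=(1-D/2\alpha)a$.

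If $c_s$ is not constant, (C) therefore holds and $\C=\g$. If it is constant, a point symmetry consists of a conformal Killing vector $Y^\mu(x)$ with scale factor $a(x)$, and a function $Y^0(\phi^0)$ with derivative $(1-D/2\alpha)a(x)$. For $\alpha\neq D/2$ this forces $a$ to be constant, so $\C$ is $\g$ plus one dilatation $\Delta$. For $\alpha=D/2$ we get $\C=\so(2,D)\oplus\R Q_0$. These are the cases found in~\cite{PS}. In all three, $\C^\g=\R Q_0$.

For $\C=\g$, the two classes in $H^2(\nf;\g)^\lf$ come from placing the medium in the metric $f^2\eta_{\mu\nu}$:
\begin{equation}\label{weyl}
\Lag=f^D\Lag_0(p/f).
\end{equation}
With $f=(1+\kappa x^2)^{-1}$ the metric has constant curvature, so $[P_\mu,P_\nu]\propto\kappa J_{\mu\nu}$~\cite{LN}. The first-order term is $-\kappa\Lag_1$. With $f=e^{\kappa\phi^0}$ the shift is accompanied by a dilatation of $x$, so $[Q_0,P_\mu]\propto\kappa P_\mu$. The first-order term is $\kappa\Lag_2$. The latter family is known from scaling solutions in cosmology~\cite{PT}.

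When $\Delta$ is added to $\C$, the only new invariant cochain of degree one or two is $Q_0\mapsto\Delta$. Its coboundary removes the class of $\Lag_2$, while that of $\Lag_1$ survives.

In the conformal case $Q_0$ acts trivially on $\C$. It is then enough to show that the translations have no invariant cohomology in degrees one and two. With $K_\mu$ the special conformal generators, the invariant cochains up to degree two are:
\begin{itemize}
\item degree zero: $Q_0$ and $\Delta$;
\item degree one: $P\mapsto P$, $P\mapsto K$, and $P\mapsto\varepsilon J$ in $D=3$;
\item degree two: $PP\mapsto J$; also $PP\mapsto\varepsilon P$ and $PP\mapsto\varepsilon K$ in $D=3$, and $PP\mapsto\varepsilon J$ in $D=4$.
\end{itemize}
Up to nonzero factors, $\delta$ sends $\Delta$ to $P\mapsto P$, sends $P\mapsto K$ to $PP\mapsto J$, and sends $P\mapsto\varepsilon J$ to $PP\mapsto\varepsilon P$. The cochain $PP\mapsto\varepsilon K$ is not closed, since its coboundary has a component along $\Delta$. The cochain $PP\mapsto\varepsilon J$ violates the Bianchi identity. So $H^2(\nf;\C)^\lf=0$.

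In $D=3$ there remains the class $e_2\otimes Q_0$, which by~\eqref{euler} is realized by $\Lag_E$. Write the current two-form as $\dd a$, with $a$ the dual gauge field. Then $\A\wedge\dd a$ equals $a\wedge\dd\A$ up to a total derivative, which is the coupling of~\cite{GRS}. Its corrected boosts shift $\phi^0$ by a multiple of $\kappa\lambda_X(u)$. They close on $\g$ once $J_{12}$ is shifted by a multiple of $\kappa Q_0$. By Theorem 1, no other new term preserves the algebra.

\head{Solid}
The two classes are those in~\eqref{curv}. The first is again realized by $\Lag_1$. For the second, replace $p^i$ by $fp^i$ in $\Lag_0$, with $f=(1+\kappa\phi^j\phi^j)^{-1}$. This gives the space of comoving coordinates a constant curvature, as in non-Euclidean elasticity~\cite{ESK}. Its isometries act on $fp^i$ by rotations, which preserve $\Lag_0$, and satisfy $[Q_i,Q_j]\propto\kappa L_{ij}$. The first-order term is $-\kappa\Lag_3$.

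Ref.~\cite{DNPR} found no off-shell term for solids in three or four dimensions. On shell there are exactly two.

\head{Supersolid}
The terms $\Lag_1$, $\Lag_2$ and $\Lag_3$ arise as before. Replacing $p^i$ by $e^{\kappa\phi^0}p^i$ makes the $U(1)$ shift rescale the $\phi^i$. Then $[Q_0,Q_i]\propto\kappa Q_i$, and the first-order term is $\kappa\Lag_4$.

In $D=3$ we can also replace $p^0$ by $p^0+\kappa\varepsilon_{ij}\phi^ip^j$. The shifts $Q_i$ then act on $\phi^0$ by $-\kappa\varepsilon_{ij}\phi^j$ and obey the magnetic translation algebra $[Q_1,Q_2]\propto\kappa Q_0$. The first-order term is $\kappa\Lag_5$. This exhausts~\eqref{curv} and~\eqref{tors}, and completes the proof of Theorem 3. $\square$

The PI column of the table follows as well. The terms $\Lag_2,\dots,\Lag_5$ are strictly Poincar\'e invariant. Conversely, for such a term we can set $b_X=0$ on the Poincar\'e algebra, so that $c$ restricts to zero there. By the same computation as in~\eqref{HS}, no nonzero combination of the classes of $\Lag_1$ and $\Lag_E$ restricts to zero. For superfluids this restriction is taken relative to $\h$.

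\head{Fluid}
Theorem 1 applies to fluids with no further assumption. In $D\geq4$, allowing on-shell invariance while keeping the algebra adds nothing to the off-shell terms. In $(3+1)D$, in particular, the single term of~\cite{DNPR} remains the only one.

In $D=3$ there are infinitely many invariant conserved currents, and each gives an on-shell term. With $s$ the entropy density and $f$ an arbitrary function, we have for example
\begin{equation}\label{fluid}
\Lag=f(\zeta)\,s\,u^\mu\A_\mu .
\end{equation}
Here $\zeta$ is any invariant scalar that is constant along the flow on shell. For a charged fluid one can take the charge per entropy, $\zeta=n/s$. For a neutral fluid at temperature $T$ one can take the vorticity per entropy, $\zeta=\varepsilon^{\mu\nu\rho}u_\mu\partial_\nu(Tu_\rho)/s$.

These terms are strictly invariant under all volume-preserving diffeomorphisms and chemical shifts. The first family is the counterpart of the Hall-viscosity terms that Geracie and Son obtained in variables for which $n/s$ is advected off shell~\cite{GS}. We have not computed $\C$ for fluids, so we do not claim that the terms~\eqref{fluid} are independent or exhaustive.

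\head{Outlook}
For the media covered by Theorem 3, the coset construction misses exactly one term that is compatible with the original symmetry algebra. The proof of Theorem 1 shows why: such a term requires an abelian factor in the unbroken rotation group. For an isotropic medium this happens only in two spatial dimensions. Each of the other new terms is the linearization of a medium with a slightly different algebra.

Our classification is classical, local in field space, and first order in the new couplings. It does not address quantization conditions, or second-order obstructions to turning on several couplings at once. The terms that deform the algebra also remain to be classified for fluids, for non-generic solids and supersolids, and for the free and DBI superfluids. By~\eqref{seq}, the missing input in each case is the space of conservation laws.

\end{document}
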